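# Markovian Representations of Rational Arrival Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend O'Cinneide's characterization of phase-type distributions to point processes. Telek conjectured such an extension for rational arrival processes (RAPs). Peralta refuted the conjecture and left open what the right conditions are. We consider uniformly positive RAPs whose matrix products have a spectral gap that grows with elapsed time. Such a RAP is a Markovian arrival process (MAP) if and only if each of its two matrices satisfies a Perron–Frobenius condition. The gap is necessary on compact ranges of inter-arrival times, and no condition on the spectra of the two matrices can replace it. We also prove that almost every RAP is a MAP, and that being a RAP is undecidable.

## 1 Introduction

Markovian arrival processes (MAPs) [15] describe correlated streams of events in queueing theory, reliability and performance evaluation. A MAP is a finite continuous-time Markov chain in which some transitions are observed as arrivals. With $G_0$ holding the hidden rates and $G_1$ the observed ones, the first $k$ inter-arrival times have the joint density

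$$f(t_1,\dots,t_k)=\alpha\, e^{t_1G_0}G_1\cdots e^{t_kG_0}G_1\mathbf 1 .$$

Rational arrival processes (RAPs) [3] keep this formula and drop the sign constraints on the parameters. They only require nonnegative densities. Many matrix-analytic methods extend to RAPs [4], but algorithms and tools built for Markov chains need a MAP.

The basic question is therefore which RAPs are MAPs, possibly with more states. For a single inter-arrival time, O'Cinneide [16] found the answer: the density must be strictly positive and have a dominant exponent. Telek [20] conjectured that the same two conditions suffice for RAPs. Peralta [17] gave a counterexample in which $G_1$ contains an irrational rotation. He suggested that a corrected conjecture must restrict the peripheral spectrum of $G_1$, and left the precise conditions open.

This paper supplies such conditions. Besides the spectra of $G_0$ and $G_1$, they involve the rate at which the process forgets its past. The following example shows why.

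**Example 1.** Write $x_i=e^{-t_i}$, and for $\theta\in(0,1]$ let

$$f_\theta(t_1,\dots,t_k)=x_1\cdots x_k\Big(1+\frac14\sum_{j=1}^k(1-2x_j)^3\prod_{i<j}4\theta x_i(1-x_i)\Big).$$

These densities are within a factor $2$ of those of a Poisson process. For every $\theta$ they define a RAP of order $4$. Its matrix $G_0$ has eigenvalues $-1,-2,-3,-4$, and its matrix $G_1$ has eigenvalues $1,0,0,0$. Nevertheless, $f_\theta$ is a MAP if and only if $\theta<1$ (Section 5). For $\theta=1$, an inter-arrival time of exactly $\ln 2$ passes on all information about the past, and a finite Markov chain cannot do this here.

We measure forgetting by the gap between the two largest eigenvalues of the products $e^{t_1G_0}G_1\cdots e^{t_kG_0}G_1$. We call a RAP *dominated* if this gap grows with elapsed time.

*Main Contributions.*

- We define uniform positivity and domination, and show that together they imply exponential forgetting (Section 3).
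- We prove that a uniformly positive, dominated RAP is a MAP iff $G_0$ has a dominant eigenvalue and the peripheral eigenvalues of $G_1$ are roots of unity times its spectral radius. If the density vanishes at $0$, a normalized limit takes the place of $G_1$. Conversely, every uniformly positive MAP is dominated on each compact range of inter-arrival times (Section 4).
- We show that three natural weakenings of the assumptions make the theorem false. In particular, it is not enough that *every* product has a simple dominant eigenvalue (Section 5).
- We prove that the RAPs of order $n$ that are not MAPs form a Lebesgue null set, so Telek's conjecture holds almost everywhere. Whether given matrices define a RAP at all is undecidable (Section 6).

Our results do not classify every RAP. Section 7 describes the degenerate cases that remain.

*Related Work.* The closest work is that of Peralta [17]. His Perron–Frobenius argument is the necessity of our condition on $G_1$ in a special case. Our examples also borrow his triangular shape, a Poisson baseline plus a damped correction. His result is negative, and we know of no earlier general sufficient condition for a RAP to be a MAP other than the existence of an invariant polyhedral cone.

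In discrete time with a finite alphabet, the corresponding question is the realization problem for hidden Markov models. Heller [11] reduced it to finding an invariant polyhedral cone. Anderson [1] and Vidyasagar [21] construct such cones under forgetting and mixing assumptions. We also construct a cone, and we close up orbits as in positive realization theory [2,19]. Continuous time adds two difficulties. The alphabet is a continuum, along which the transition weights must be phase-type densities. Moreover, forgetting may vanish as inter-arrival times tend to $0$.

Eigenvalue gaps for products of invertible matrices are related to dominated splittings [8,13], which explains our terminology. Our matrices may be singular, and we give a direct argument in the spirit of Berger and Wang [5].

## 2 Preliminaries

**Vectors and matrices.** Matrices act on row vectors from the right, and $\mathbf 1$ is the all-ones column. The spectral radius is $\rho(\cdot)$. A matrix *has a dominant eigenvalue* if exactly one eigenvalue, of any multiplicity, has maximal real part. It is *peripherally periodic* if every eigenvalue of modulus $\rho$ is $\rho$ times a root of unity. Nonnegative matrices are peripherally periodic by the Perron–Frobenius theorem.

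**Arrival processes.** A *triple* $(\alpha,G_0,G_1)$ of order $n$ consists of a real row vector and two real $n\times n$ matrices. We require that $\alpha\mathbf 1=1$, that $(G_0+G_1)\mathbf 1=0$, and that all eigenvalues of $G_0$ have negative real part. A *word* is a tuple $w=(t_1,\dots,t_k)\in(0,\infty)^k$ with $k\ge0$, and juxtaposition denotes concatenation. We put

$$M_t=e^{tG_0}G_1,\qquad M_w=M_{t_1}\cdots M_{t_k},\qquad f(w)=\alpha M_w\mathbf 1 .$$

Then $\int_0^\infty M_t\mathbf 1\,dt=\mathbf 1$. The function $f$ is a *RAP* if $f\ge0$. It is a *MAP* if it is given by some triple, of any order, in which $\alpha$, $G_1$ and the off-diagonal entries of $G_0$ are nonnegative.

**Minimality.** A triple is *minimal* if the rows $\alpha M_we^{tG_0}$ and the columns $M_w\mathbf 1$ both span $\mathbb R^n$. By standard linear realization theory, each $f$ has a minimal triple. It is unique up to similarity and is a subquotient of every other triple for $f$. Unless stated otherwise, $(\alpha,G_0,G_1)$ is minimal.

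Let $R$ be the span of the vectors $\alpha M_w$. All $M_t$, and hence $G_1$, map the whole space into $R$. Restricting them and their products to $R$ therefore preserves the nonzero eigenvalues.

**Phase-type densities.** A *phase-type* (PH) density is the density of the absorption time of a finite continuous-time Markov chain. Suppose that $a,b\ge0$ and that $D$ has nonnegative off-diagonal entries and eigenvalues with negative real part. Then $ae^{tD}b$ is zero or a multiple of a PH density: conjugate by $\mathrm{diag}((-D)^{-1}b)$ after deleting its zero entries. An *exponential polynomial* is a finite sum $\sum_\lambda p_\lambda(t)e^{\lambda t}$ with nonzero polynomials $p_\lambda$, and the $\lambda$ are its *exponents*.

**Theorem 2 ([16]).** *A real exponential polynomial with integral $1$ over $(0,\infty)$ is a PH density iff it is strictly positive on $(0,\infty)$ and exactly one of its exponents has maximal real part.*

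**Kernels.** We specify examples by a matrix function $H(t)$, writing $H(w)=H(t_1)\cdots H(t_k)$.

**Lemma 3.** *Let $H(t)=\sum_je^{-\mu_jt}H_j$ with distinct $\mu_j>0$. Let a row $a$ and a column $e$ satisfy $ae=1$ and $\int_0^\infty H(t)e\,dt=e$. Then $f(w)=aH(w)e$ is given by a triple, which is rational and computable if the data are rational. For a minimal triple:*

1. *The eigenvalues of $G_0$ are among the $-\mu_j$, with multiplicity at most $\operatorname{rank}H_j$.*
2. *For $w\in[0,\infty)^k$ with $k\ge1$, the nonzero eigenvalues of $M_w$ are among those of $H(w)$, counting multiplicity.*
3. *If the rows $aH(w)$ and the columns $H(w)e$ both span, then the $M_w|_R$ are simultaneously similar to the $H(w)$.*

## 3 Uniform Positivity and Domination

We first define the two notions (Section 3.1) and then collect their consequences (Section 3.2). Full proofs for all sections are in the appendix.

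### 3.1 Definitions

For several inter-arrival times, strict positivity is too weak (Proposition 15). We use the following uniform version, known in ergodic theory as the quasi-Bernoulli property.

**Definition 4.** A RAP is *uniformly positive* if $f>0$ and there is a $\kappa\in(0,1]$ such that for all words $u,v$

$$\kappa\, f(u)f(v)\le f(uv)\le\kappa^{-1}f(u)f(v).$$

Renewal processes with a positive density satisfy this with $\kappa=1$. Uniform positivity implies $\rho(M_w)>0$ (Lemma 7). Order the eigenvalues of $M_w$ by decreasing modulus, with multiplicity. Put $\gamma(w)=|\lambda_2|/|\lambda_1|$, or $\gamma(w)=0$ if $n=1$. Let

$$m(t)=\min\{t,1\},\qquad \ell(w)=\sum_i m(t_i).$$

**Definition 5.** A uniformly positive RAP is *dominated* if $\gamma(w)\to0$ as $\ell(w)\to\infty$. It is *locally dominated* if $\sup_{w\in J^k}\gamma(w)\to0$ as $k\to\infty$ for every compact $J\subset(0,\infty)$.

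No rate of convergence is required. Domination also asks for no gap along bursts of arrivals that take bounded time, so it leaves room for peripheral eigenvalues of $G_1$.

**Example 6 ([17]).** In Peralta's RAP, $G_0=\mathrm{diag}(-1,-2,-2)$. The matrix $G_1$ is block triangular, with diagonal blocks $1$ and a rotation by $\varphi\in(0,\pi)$. Let $T=\sum_i t_i$. His estimates, which hold for every such $\varphi$, bound $e^Tf(w)$ between two positive constants. The eigenvalues of $M_w$ are $e^{-T}$ and $e^{-2T\pm ik\varphi}$. So this RAP is uniformly positive and dominated.

### 3.2 Fundamental Properties

Let $f$ be uniformly positive. We normalize by setting

$$\hat M_w=\frac{M_w|_R}{f(w)},\qquad N_t=\frac{M_t|_R}{f(t)},\qquad \|y\|=\sup_v\frac{|yM_v\mathbf 1|}{f(v)}\quad(y\in R).$$

Let $\mathcal S$ be the closure of the set of all $\hat M_w$.

**Lemma 7.**

1. *$\|\cdot\|$ is a norm on $R$, and $\kappa\le\rho(X)\le\|X\|\le\kappa^{-1}$ for all $X\in\mathcal S$.*
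2. *$N_t$ extends analytically to $t=0$.*
3. *If $G_0$ has a dominant eigenvalue $-\eta_0$, then $f(t)\sim c\,t^de^{-\eta_0t}$ for some $c>0$ and $d\ge0$, and $N_\infty=\lim_{t\to\infty}N_t$ exists.*

If $f(0)>0$, then $N_0=G_1|_R/f(0)$. In that case $N_0$ is peripherally periodic iff $G_1$ is.

The vector $x_u=\alpha M_u/f(u)$ is the state of the process after the history $u$. Let $\mathcal X$ be the closed convex hull of all $x_u$, and put

$$U_r=\{x\in R: x\mathbf 1=1,\ \operatorname{dist}(x,\mathcal X)\le r\},\qquad U=U_{\kappa/2}.$$

For $x\in U$ and $X\in\mathcal S$ we have $\|x\|\le2/\kappa$ and $xX\mathbf 1\ge\kappa/2$. So the update $F_X(x)=xX/(xX\mathbf 1)$ is defined on $U$. We write $F_w$ for $X=\hat M_w$, and $F_t$ for $X=N_t$.

**Proposition 8.** *The maps $F_X$, $X\in\mathcal S$, have a common Lipschitz constant $L$ on $U$. If $f$ is dominated, there are $B\ge1$ and $c>0$ such that*

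$$\|F_w(x)-F_w(x')\|\le Be^{-c\,\ell(w)}\|x-x'\|\qquad\text{for all words } w \text{ and all } x,x'\in U.$$

## 4 Characterizing Markovian Arrival Processes

We begin with the conditions that a Markovian representation forces on the minimal triple.

**Theorem 9.** *Let $f$ be a uniformly positive MAP.*

1. *$G_0$ has a dominant eigenvalue.*
2. *Every $X\in\mathcal S$, in particular $N_0$, is peripherally periodic.*
3. *Let $J\subset(0,\infty)$ be compact. Every limit of operators $\hat M_{w_j}$ with $w_j\in J^{k_j}$ and $k_j\to\infty$ has rank one. In particular, $f$ is locally dominated.*

*Proof sketch for item 3.* In a Markov chain, changing a waiting time within $J$ changes the weight of a transition by a bounded factor and never makes it zero. Every long block of observations from $J$ therefore contains a fixed multiple of the law in which the block is not observed at all. This couples any two histories with a fixed probability per block. ∎

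Our main result is the converse for dominated RAPs.

**Theorem 10.** *A uniformly positive, dominated RAP is a MAP iff $G_0$ has a dominant eigenvalue and $N_0$ is peripherally periodic.*

*Proof sketch.* Necessity is part of Theorem 9. For sufficiency, Proposition 8 yields a convex set of states that each $F_t$ maps into itself with a margin proportional to $m(t)$. This margin vanishes at $t=0$, so an approximating polytope must be exactly invariant under $F_0$. Peripheral periodicity provides such a polytope.

We then express the updates of its vertices as positive combinations of the vertices. The coefficients can be chosen as exponential polynomials in $t$. By Theorem 2 they are multiples of PH densities, so $f$ is a Markov renewal process with PH holding times. ∎

Theorem 10 shows that the RAP of Example 6 is a MAP whenever $\varphi/\pi$ is rational. Together with [17], this classifies that family completely. If the gap grows with the number of arrivals, the condition on $N_0$ is automatic.

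**Corollary 11.** *Let $f$ be uniformly positive, and suppose that $\sup_{w\in(0,\infty)^k}\gamma(w)\to0$ as $k\to\infty$. Then $f$ is a MAP iff $G_0$ has a dominant eigenvalue.*

For a renewal process with a positive density we have $\gamma(w)=0$ for all nonempty $w$. Corollary 11 then reduces to the spectral criterion of Theorem 2.

## 5 The Effect of Weakening the Assumptions

Most of our examples belong to one family. Let $C(x)$ be a square matrix and $b(x)$ a column, both with polynomial entries, and assume $\int_0^1b(x)\,dx=0$. Let $z$ be a row. With $x_i=e^{-t_i}$, put

$$f(w)=x_1\cdots x_k\Big(1+\sum_{j=1}^kz\,C(x_1)\cdots C(x_{j-1})\,b(x_j)\Big),\qquad C_w=C(x_1)\cdots C(x_k).\tag{1}$$

By Lemma 3, this is given by a triple. Take $a=(1,z)$, $e=(1,0)^\top$ and, with $x=e^{-t}$,

$$H(t)=x\begin{pmatrix}1&0\\ b(x)&C(x)\end{pmatrix}.$$

**Lemma 12.** *Fix a norm on rows and use the dual norm on columns. Assume that $0<\|z\|\le1$, that $b\not\equiv0$, and that $\|b(x)\|\le(1-\|C(x)\|)/2$ on $[0,1]$. Assume also that $C(0)=0$ and that the $C(x)$ have no common nontrivial invariant subspace.*

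*Then (1) is a uniformly positive RAP, and the $M_w|_R$ are simultaneously similar to the $H(w)$. In particular $\gamma(w)=\rho(C_w)$. The spectrum of $G_0$ is real, and $-1$ is its simple dominant eigenvalue.*

Example 1 is the scalar case $z=1$, $C(x)=4\theta x(1-x)$, $b(x)=(1-2x)^3/4$. Its four coefficient matrices $H_j$ have rank one and $C(1)=0$, which gives the stated spectra. For $\theta<1$ we have $\gamma(w)\le\theta^k$, so Corollary 11 applies. For $\theta=1$ we have $\gamma(\ln2,\dots,\ln2)=1$, which violates Theorem 9(3).

So no condition on the spectra of $G_0$ and $G_1$ characterizes the MAPs among the uniformly positive RAPs. Requiring a gap for each product separately does not help either.

**Proposition 13.** *There is a uniformly positive RAP that is not a MAP, although $G_0$ has a simple dominant eigenvalue and $\gamma(w)<1$ for every nonempty $w\in[0,\infty)^k$.*

Next, the weight $m(t)$ in Definition 5 cannot be replaced by $m(t)^2$. In particular, local domination does not suffice in Theorem 10.

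**Proposition 14.** *There is a uniformly positive RAP that is not a MAP, although $G_0$ has a simple dominant eigenvalue, $N_0$ is the identity, and $\gamma(w)\le\exp(-\frac18\sum_im(t_i)^2)$.*

Finally, uniform positivity cannot be replaced by strict positivity. The obstruction is the analogue of the face conditions for polynomials with nonnegative coefficients [10].

**Proposition 15.** *There is a RAP that is not a MAP, although $f>0$ on every $[0,\infty)^k$, $G_0$ has a simple dominant eigenvalue, and every $M_w$ with $w\in[0,\infty)^k$, $k\ge1$, has exactly one nonzero eigenvalue, counting multiplicity.*

## 6 Generic Arrival Processes and Decidability

The triples of order $n$, minimal or not, form an open subset of an affine space and so carry a Lebesgue measure. Let $\mathcal R_n$ be the set of those that define a RAP. The next theorem shows that every minimal counterexample to Telek's conjecture can be destroyed by an arbitrarily small perturbation that makes some density negative.

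**Theorem 16.**

1. *Every minimal triple in the interior of $\mathcal R_n$ defines a uniformly positive, dominated MAP.*
2. *The set $\mathcal R_n\setminus\operatorname{int}\mathcal R_n$ has measure zero.*

*In particular, almost every triple in $\mathcal R_n$ defines a MAP.*

Membership in $\mathcal R_n$, on the other hand, cannot be tested uniformly in $n$.

**Proposition 17.** *It is undecidable whether a given triple with rational entries defines a RAP, even if all eigenvalues of $G_0$ are integers.*

## 7 Conclusion and Future Work

We gave a corrected form of Telek's conjecture. O'Cinneide's two conditions, positivity and dominance, have to hold uniformly over all products. Under these assumptions, the only further obstruction is the one found by Peralta. The conditions hold for almost every RAP.

Two kinds of RAPs are not classified. The first are those that are not uniformly positive, where Proposition 15 shows a further obstruction. The second are locally dominated but not dominated, so that the gap degenerates only as inter-arrival times tend to $0$ or $\infty$. For these, Theorem 9 gives necessary conditions only. Our construction also gives no explicit bound on the number of states. A bound in terms of $n$, $\kappa$, the rate of forgetting and the spectral data would be useful in applications.

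## A Proofs of Sections 2 and 3

**Proof of Lemma 3.** Factor $H_j=W_jV_j$ with inner dimension $\operatorname{rank}H_j$. Let $W$ be the block row of the $W_j$, and $V$ the block column of the $V_j$. Put

$$G_0=\mathrm{diag}(-\mu_jI),\qquad G_1=VW,\qquad \alpha=aW,\qquad r=(-G_0)^{-1}Ve.$$

Then $We^{tG_0}V=H(t)$ and $Wr=e$. Hence $\alpha r=1$, $(G_0+G_1)r=0$ and $\alpha M_wr=aH(w)e$. A change of basis turns $r$ into $\mathbf 1$.

In this triple, $M_w=e^{t_1G_0}VH(t_2)\cdots H(t_k)W$ has the same nonzero eigenvalues as $H(w)$. Items 1 and 2 follow because a minimal triple is a subquotient.

For item 3, the map $y\mapsto(v\mapsto yM_v\mathbf 1)$ identifies $R$ with the span of the functions $f(u\,\cdot)$. It identifies $M_w$ with the operator $\phi\mapsto\phi(w\,\cdot)$. Under the spanning assumption, $y\mapsto(v\mapsto yH(v)e)$ does the same for $H(w)$. ∎

**Lemma 18.** *In a minimal triple, every eigenvalue $\lambda$ of $G_0$ is an exponent of $t\mapsto f(utv)$ for some words $u,v$.*

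*Proof.* Let $\Pi_\lambda$ be the complex spectral projection of $G_0$ for $\lambda$. If the claim fails, then $\alpha M_ue^{tG_0}\Pi_\lambda G_1M_v\mathbf 1=0$ for all $u,t,v$. By minimality, $\Pi_\lambda G_1M_v\mathbf 1=0$ for all $v$. Take $y=y\Pi_\lambda\neq0$. Then $yM_w\mathbf 1=0$ for all nonempty $w$, and also $y\mathbf 1=\int yM_t\mathbf 1\,dt=0$. This contradicts minimality. ∎

**Proof of Lemma 7.**

*Item 1.* The vectors $x_u$ span $R$ and satisfy $\kappa f(v)\le x_uM_v\mathbf 1\le\kappa^{-1}f(v)$. So $\|\cdot\|$ is finite, and it is a norm by minimality. The inequality $f(wv)\le\kappa^{-1}f(w)f(v)$ gives $\|\hat M_w\|\le\kappa^{-1}$. Since $\alpha\hat M_w^j\mathbf 1=f(w^j)/f(w)^j\ge\kappa^{j-1}$, we have $\rho(\hat M_w)\ge\kappa$. Both bounds pass to limits.

*Item 2.* $N_t$ is a quotient of entire functions and is bounded for $t>0$. Its singularity at $0$ is therefore removable.

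*Item 3.* By Lemma 18, $M_t|_R=t^de^{-\eta_0t}(A+o(1))$ for some $d\ge0$ and $A\neq0$. By item 1, $f(t)\ge\kappa\|M_t|_R\|$, so $\alpha A\mathbf 1>0$. Hence $N_t\to A/(\alpha A\mathbf 1)$. ∎

**Proof of Proposition 8.** The case $\dim R=1$ is trivial. Otherwise, fix an operator norm on the exterior square $\Lambda^2R$, and define the linear map $\iota(y\wedge y')=(y'\mathbf 1)y-(y\mathbf 1)y'$. For $x,x'\in U$ and $X\in\mathcal S$,

$$F_X(x)-F_X(x')=\frac{\iota\big((x\wedge(x'-x))\,\Lambda^2X\big)}{(xX\mathbf 1)(x'X\mathbf 1)} .$$

So the Lipschitz constant of $F_X$ is at most a fixed multiple of $\|\Lambda^2X\|$. This is bounded on the compact set $\mathcal S$, which gives $L$.

Now let $f$ be dominated, and put $\delta(w)=\kappa^{-2}\|\Lambda^2\hat M_w\|$. We have

$$\hat M_{uv}=\frac{f(u)f(v)}{f(uv)}\,\hat M_u\hat M_v,\tag{2}$$

and the scalar factor lies in $[\kappa,\kappa^{-1}]$. Hence $\delta(uv)\le\delta(u)\delta(v)$.

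Let $\mathcal I$ be the set of limits of sequences $\hat M_{w_j}$ with $\ell(w_j)\to\infty$. By domination, each $X\in\mathcal I$ has at most one nonzero eigenvalue, counting multiplicity. So $\Lambda^2X$ is nilpotent. By (2), the positive multiples of these operators $\Lambda^2X$ form a semigroup. Levitzki's theorem [18] states that a semigroup of nilpotent matrices is simultaneously strictly triangularizable. Thus any product of $d=\dim\Lambda^2R$ of them vanishes.

Every $X\in\mathcal I$ is a multiple of a product of $d$ elements of $\mathcal I$. To see this, cut each $w_j$ into $d$ pieces whose values of $\ell$ tend to infinity, pass to a subsequence, and use (2). Hence $\Lambda^2X=0$ on $\mathcal I$.

By compactness, there is an $\ell_0$ such that $\delta(w)\le1/2$ whenever $\ell(w)\ge\ell_0$. Any word can be cut into pieces with $\ell\in[\ell_0,\ell_0+1)$ and a remainder with $\ell<\ell_0$. This gives $\delta(w)\le(\sup\delta)\,2^{-\lfloor\ell(w)/(\ell_0+1)\rfloor}$. ∎

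## B Proofs of Section 4

**Proof of Theorem 9.** Let $(\beta,D_0,D_1)$ be a Markovian triple for $f$, and put $E_t=e^{tD_0}D_1$. Let $S$ be the set of states $i$ with $(\beta E_u)_i>0$ for some word $u$. Rows of $E_t$ indexed by $S$ are supported in $S$, so we restrict $\beta$ and $E_t$ to $S$. For $i\in S$ and a corresponding $u$, we have $(E_v\mathbf 1)_i\le f(uv)/(\beta E_u)_i$. Hence there is a constant $B_1$ with

$$E_v\mathbf 1\le B_1f(v)\,\mathbf 1\qquad\text{for all words }v.\tag{3}$$

*Item 1.* Let $\lambda$ be an eigenvalue of $G_0$ with maximal real part. By Lemma 18, it is an exponent of some $t\mapsto f(utv)$, and it has maximal real part among these exponents. This function is a multiple of a PH density, so $\lambda$ is real by Theorem 2. Hence there is only one such $\lambda$.

*Item 2.* Let $X=\lim\hat M_{w_j}$. By (3), we may assume that $E_{w_j}/f(w_j)$ converges to a matrix $E\ge0$. By minimality, $\beta E_u\mapsto\alpha M_u$ defines a linear map from the span of the $\beta E_u$ onto $R$. It intertwines $E_w$ with $M_w$, and hence $E$ with $X$. So every eigenvalue of $X$ is an eigenvalue of $E$.

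Applying (3) to $v=w_j^l$ and letting $j\to\infty$ gives $E^l\mathbf 1\le B_1(\alpha X^l\mathbf 1)\mathbf 1$ for all $l$. Thus $\rho(E)=\rho(X)$, and $X$ inherits peripheral periodicity from $E$.

*Item 3.* The matrix $P=\int_0^\infty E_t\,dt$ is stochastic. Each entry of $E_t$ is either identically zero or positive on $(0,\infty)$. So $E_t\ge\eta P$ for all $t\in J$ and some $\eta>0$.

Choose $d$ such that $P^{dl}$ converges to a matrix $\Pi$ as $l\to\infty$. Choose a multiple $k_0$ of $d$ with $P^{k_0}\ge\Pi/2$. With $\vartheta=\eta^{k_0}/2$,

$$E_w\ge\vartheta\,\Pi\qquad\text{for all }w\in J^{k_0}.\tag{4}$$

We claim that all rows of $\Pi$ generate the same process. Put $f_i(v)=(\Pi E_v\mathbf 1)_i$ and $\bar f(v)=\beta\Pi E_v\mathbf 1$. These densities define probability measures $\mu_i$ and $\bar\mu$ on $(0,\infty)^{\mathbb N}$. They are invariant under $\sigma^d$, where $\sigma$ is the shift. Since $\bar f(v)=\lim_l\int_{(0,\infty)^{dl}}f(uv)\,du$, we have $\kappa f\le\bar f\le\kappa^{-1}f$. Therefore $\bar f(uv)\ge\kappa^4\bar f(u)\bar f(v)$, which gives

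$$\bar\mu(A\cap\sigma^{-dl}A')\ge\kappa^4\bar\mu(A)\bar\mu(A')$$

for every $A$ that depends on the first $dl$ coordinates and every measurable $A'$. Approximate a $\sigma^d$-invariant set by such sets $A$, and take its complement as $A'$. This shows that $\bar\mu$ is ergodic for $\sigma^d$. By (3), $\mu_i$ is absolutely continuous with respect to $\bar\mu$. So $\mu_i=\bar\mu$, and $f_i=\bar f$ by continuity. This proves the claim.

Let $\mathcal C(w)$ be the set of functions $v\mapsto\nu E_{wv}\mathbf 1/\nu E_w\mathbf 1$, where $\nu$ ranges over nonzero nonnegative rows. The denominators are positive because $E_t$ has the zero pattern of $P$. The set $\mathcal C(w)$ is convex. By (3), its elements have norm at most $B_1$ in the norm $\sup_v|\phi(v)|/f(v)$.

Let $w=w_1w_2$ with $w_1\in J^{k_0}$, and let $\nu$ be a probability vector. By (4), $\nu E_{w_1}=\vartheta\nu\Pi+\nu'$ with $\nu'\ge0$. By the claim,

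$$\nu E_{wv}\mathbf 1=\vartheta\bar f(w_2v)+\nu'E_{w_2v}\mathbf 1 .$$

So the element of $\mathcal C(w)$ given by $\nu$ is a convex combination of $p=\bar f(w_2\,\cdot)/\bar f(w_2)\in\mathcal C(w_2)$ and another element of $\mathcal C(w_2)$. The weight of $p$ is

$$\frac{\vartheta\bar f(w_2)}{\nu E_w\mathbf 1}\ge\frac{\vartheta\kappa f(w_2)}{B_1f(w)}\ge\frac{\vartheta\kappa^2}{B_1\max_{J^{k_0}}f}=:c_1>0 .$$

Hence $\mathcal C(w)\subseteq c_1p+(1-c_1)\,\mathcal C(w_2)$. By induction, $\mathcal C(w)$ has diameter at most $2B_1(1-c_1)^{\lfloor k/k_0\rfloor}$ for $w\in J^k$.

The function $v\mapsto F_w(x_u)M_v\mathbf 1=f(uwv)/f(uw)$ lies in $\mathcal C(w)$. So $\|F_w(x_u)-F_w(\alpha)\|$ obeys the same bound. Any limit $X$ as in the statement thus maps every $x_u$ to a multiple of $\alpha X$, and has rank one. Local domination follows from the compactness of $\mathcal S$ and from $\rho\ge\kappa$ on $\mathcal S$. ∎

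For the next two lemmas, assume that $f$ is uniformly positive and dominated, that $G_0$ has a dominant eigenvalue, and that $N_0$ is peripherally periodic. Let $\mathbb B=\{y\in R:y\mathbf 1=0,\ \|y\|\le1\}$, and put $m(0)=0$ and $m(\infty)=1$.

**Lemma 19.** *There are $\varepsilon\in(0,1]$ and a compact convex set $K\subseteq U_{\kappa/4}$ with $\alpha\in K$ such that*

$$F_t(K)+\varepsilon\, m(t)\,\mathbb B\subseteq K\qquad\text{for all }t\in[0,\infty].$$

*Proof.* Take $B$ and $c$ from Proposition 8, and choose $\varepsilon\le1$ with $\varepsilon Be^c/c\le\kappa/4$. Consider perturbed orbits

$$z_0=\alpha,\qquad z_j'=F_{t_j}(z_{j-1}),\qquad z_j\in z_j'+\varepsilon\, m(t_j)\,\mathbb B .$$

We show by induction on $k$ that $z_k',z_k\in U_{\kappa/4}$. Let $w=(t_1,\dots,t_k)$, $\Phi_j=F_{(t_{j+1},\dots,t_k)}$ and $s_j=\sum_{i>j}m(t_i)$. Since $\Phi_j(z_j')=\Phi_{j-1}(z_{j-1})$,

$$z_k-x_w=\sum_{j=1}^k\big(\Phi_j(z_j)-\Phi_j(z_j')\big).$$

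The same identity without the last term holds for $z_k'-x_w$. The $j$-th term has norm at most $\varepsilon Bm(t_j)e^{-cs_j}$. For $j<k$ this follows from the induction hypothesis, and for $j=k$ it holds because $\Phi_k$ is the identity. The intervals $[s_j,s_j+m(t_j))$ are disjoint and have length at most $1$. So the sum is at most $\varepsilon Be^c\int_0^\infty e^{-cs}ds\le\kappa/4$, which completes the induction.

Let $K$ be the closed convex hull of all points $z_j$ of all such orbits. The map $F_t$ is continuous on $U$ and sends convex combinations to convex combinations of the images. This gives the inclusion for $0<t<\infty$. The cases $t=0$ and $t=\infty$ follow by taking limits. ∎

**Lemma 20.** *For every $\eta\in(0,\kappa/4]$ there is a polytope $Q\subseteq U$ with*

$$\alpha\in Q,\qquad F_0(Q)\subseteq Q,\qquad Q\subseteq K+\eta\mathbb B,\qquad K\subseteq Q+\eta\mathbb B .$$

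*Proof.* Let $T=N_0/\rho(N_0)$ and $a_j=\alpha N_0^j\mathbf 1$. Then $a_j>0$, and $N_0^j/a_j$ lies in $\mathcal S$ as the limit of $\hat M_{(t,\dots,t)}$ for $t\to0$. By Lemma 7, $\kappa\le\rho(N_0)^j/a_j\le\kappa^{-1}$. Hence

$$\|T^j\|\le\kappa^{-2},\qquad xT^j\mathbf 1\ge\kappa^2/2\quad(x\in U).$$

So the eigenvalues of $T$ of modulus $1$ are semisimple, and they are roots of unity by assumption. We obtain an invariant splitting $R=R_p\oplus R_s$ with $T^d=I$ on $R_p$ for some $d\ge1$, and with $T^j\to0$ on $R_s$. Let $\Pi$ be the projection onto $R_p$ along $R_s$.

There is a polytope $D\subset R_s$ that is a neighborhood of $0$ in $R_s$ and satisfies $DT\subseteq D$. Indeed, take any polytope neighborhood $D'$ and form the convex hull of all $D'T^j$. Only finitely many $j$ matter, since $D'T^j\subseteq D'$ for large $j$. By scaling, $D$ can be made arbitrarily small.

Let $Z\subseteq K$ be a finite $\eta$-net of $K$ containing $\alpha$. Choose $j_0\ge1$ with $x(I-\Pi)T^{j_0}\in D$ for all $x\in Z$. Let $\mathcal Q$ be the convex cone generated by

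$$xT^j\quad(0\le j<j_0)\qquad\text{and}\qquad x\Pi T^j+D\quad(0\le j<d),\qquad x\in Z .$$

This cone is finitely generated. It satisfies $\mathcal QT\subseteq\mathcal Q$, because $xT^{j_0}\in x\Pi T^{j_0}+D$ and $DT\subseteq D$.

Since $F_0(K)\subseteq K$, each of the vectors $xT^j$ and $x\Pi T^j=\lim_lxT^{j+dl}$ is a point of $K$ times a factor of at least $\kappa^2/2$. For small $D$, every generator of $\mathcal Q$ is therefore a positive multiple of a point of $K+\eta\mathbb B$. The polytope $Q=\{y\in\mathcal Q:y\mathbf 1=1\}$ contains $Z$ and has all the required properties. ∎

**Proof of Theorem 10.** Only sufficiency remains. Take $\varepsilon$ and $K$ from Lemma 19, and put $b=\kappa^2\varepsilon/24$. Let $B_2>0$ bound the second derivative of $N_t$ on $[0,1]$. We choose constants in the following order:

- $t_*=\min\{1/2,\ \kappa b/(8B_2)\}$;
- $h\in(0,t_*]$ so small that $4\kappa^{-2}/(e^{t_*/h}-1)\le bt_*/2$;
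- $\eta=\min\{\kappa/4,\ \varepsilon h/(2L+2)\}$.

Let $Q$ be the polytope of Lemma 20 for this $\eta$, and let $\mathcal Q$ be the cone over $Q$.

*Step 1: a margin for $t\ge h$.* We show that for $q\in Q$ and $t\in[h,\infty]$,

$$qN_t+y\in\mathcal Q\qquad\text{for all }y\in R\text{ with }\|y\|\le b\,m(t).\tag{5}$$

Choose $q'\in K$ within distance $\eta$ of $q$, and put $r=\varepsilon m(t)/2$. Since $r\ge(L+1)\eta$,

$$F_t(q)+(r+\eta)\mathbb B\subseteq F_t(q')+2r\,\mathbb B\subseteq K\subseteq Q+\eta\mathbb B .$$

Comparing support functions gives $z+r\mathbb B\subseteq Q$ for $z=F_t(q)$.

Let $\|y\|\le\kappa r/6$. Then $|y\mathbf 1|\le1/2$, and

$$z+y=(1+y\mathbf 1)(z+y'),\qquad y'=\frac{y-(y\mathbf 1)z}{1+y\mathbf 1}.$$

Here $y'\mathbf 1=0$ and $\|y'\|\le6\|y\|/\kappa\le r$. So $z+y\in\mathcal Q$. Since $qN_t=(qN_t\mathbf 1)z$ and $qN_t\mathbf 1\ge\kappa/2$, (5) follows.

*Step 2: splitting off $N_0$.* Define $Y_t$ by

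$$N_t=e^{-t/h}N_0+(1-e^{-t/h})\,Y_t .$$

By Lemma 7, $Y_t$ extends continuously to $[0,\infty]$. We claim that $qY_t\in\operatorname{int}\mathcal Q$ for all $q\in Q$ and all $t\in[0,\infty]$.

For $t\ge t_*$ we have $Y_t-N_t=(N_t-N_0)/(e^{t/h}-1)$. By the choice of $h$, $\|qY_t-qN_t\|\le bt_*/2$. So (5) applies.

For $t\le t_*$, put $\tau=t/(1-e^{-t/h})$, read as $h$ at $t=0$. Then $\max\{t,h\}\le\tau\le t+h\le2t_*\le1$, and $Y_t=N_0+\tau(N_t-N_0)/t$. Taylor's theorem gives

$$\|Y_t-N_\tau\|\le B_2\tau(t+\tau)/2\le2B_2t_*\tau .$$

Hence $\|qY_t-qN_\tau\|\le b\tau/2$, and (5) applies at $\tau$. This proves the claim.

*Step 3: exponential polynomial coefficients.* Let $V$ be the matrix whose rows are the vertices of $Q$. Then $V\mathbf 1=\mathbf 1$, and the rows span $R$ by (5). Fix a linear map $\varsigma$ on $R$ with $\varsigma(y)V=y$, and apply it to matrices row by row. Since $F_0(Q)\subseteq Q$, there is a matrix $A_0\ge0$ with $A_0V=VN_0$.

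An interior point of $\mathcal Q$ is a combination of all vertices with strictly positive coefficients. So for each $t\in[0,\infty]$ there is an entrywise positive matrix $A$ with $AV=VY_t$. For $s$ near $t$, the matrix $A+\varsigma(VY_s-VY_t)$ is positive and solves the same equation at $s$. A partition of unity yields a continuous positive $A(t)$ on $[0,\infty]$ with $A(t)V=VY_t$.

The function $A(t)-\varsigma(VY_t)$ takes values in the linear space of matrices $W$ with $WV=0$. It is a continuous function of $e^{-t}\in[0,1]$. By the Weierstrass theorem, there is a polynomial $p$ with coefficients in that space such that

$$\tilde A(t)=\varsigma(VY_t)+p(e^{-t})$$

is entrywise positive on $[0,\infty]$. Define

$$H(t)=f(t)\big(e^{-t/h}A_0+(1-e^{-t/h})\tilde A(t)\big).$$

Then $H(t)V=VM_t$, and $H(t)$ is entrywise positive for $t>0$. Moreover,

$$f(t)(1-e^{-t/h})\,\varsigma(VY_t)=\varsigma(VM_t)-e^{-t/h}f(t)\,\varsigma(VN_0).$$

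So each entry $H_{ij}$ is an exponential polynomial. Its exponents have the form $\lambda-s$, where $\lambda$ is an eigenvalue of $G_0$ and $s\ge0$. Every such exponent other than the dominant eigenvalue $-\eta_0$ has real part below $-\eta_0$. The exponent $-\eta_0$ does occur, by Lemma 7(3) and because $H_{ij}(t)/f(t)\to\tilde A_{ij}(\infty)>0$. By Theorem 2, $H_{ij}$ is a positive multiple of a PH density.

*Step 4: the Markov chain.* Write $H_{ij}(t)=p_{ij}\,\beta_{ij}e^{tS_{ij}}s_{ij}$, where $(\beta_{ij},S_{ij})$ is a PH representation and $s_{ij}=-S_{ij}\mathbf 1$. The matrix $(p_{ij})$ is stochastic, since $\int H(t)\mathbf 1\,dt=\int VM_t\mathbf 1\,dt=\mathbf 1$. Write $\alpha=aV$ with a probability vector $a$.

Define a Markovian triple with one block of states for each pair $(i,j)$:

- The initial vector has blocks $a_ip_{ij}\beta_{ij}$.
- The matrix $D_0$ is block diagonal with blocks $S_{ij}$.
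- The matrix $D_1$ has the block $s_{ij}\,p_{jl}\beta_{jl}$ from $(i,j)$ to $(j,l)$, and is zero elsewhere.

Its joint densities are

$$aH(w)\mathbf 1=aH(w)V\mathbf 1=aVM_w\mathbf 1=f(w).\qquad∎$$

**Proof of Corollary 11.** Since $\ell(w)\le k$, the RAP is dominated. Letting $t\to0$ in $w=(t,\dots,t)$ shows that $|\lambda_2(N_0)/\lambda_1(N_0)|^k\to0$ as $k\to\infty$. So $N_0$ has a single eigenvalue of maximal modulus. This eigenvalue is real, hence $N_0$ is peripherally periodic, and Theorem 10 applies. ∎

## C Proofs of Section 5

**Proof of Lemma 12.** Put $c_i=\|C(x_i)\|\le1$. The sum in (1) has absolute value at most

$$\frac12\sum_jc_1\cdots c_{j-1}(1-c_j)\le\frac12 .$$

So $f(w)/(x_1\cdots x_k)\in[1/2,3/2]$, and Definition 4 holds with $\kappa=1/6$.

As $x\to0$, the row $aH(t)/x$ tends to $(1+zb(0),0)$, which is nonzero. So the span of the rows $aH(w)$ contains $(1,0)$ and all $(0,zC_w)$. By irreducibility it is the whole space. Similarly, the span of the columns $H(w)e$ contains $e$ and all $(0,C_wb(x))^\top$, so it is the whole space. Now Lemma 3(3) gives the similarity.

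The exponents of $H$ are negative integers. The coefficient of $e^{-t}$ has rank one because $C(0)=0$. With Lemma 3(1), this gives the statement on $G_0$. ∎

**Proof of Proposition 13.** There are real $2\times2$ matrices $A_1,A_2$ with joint spectral radius $1$ such that every finite product has spectral radius below $1$ [9,7]. They have no common invariant line. Otherwise they would be simultaneously triangular, and one of them would attain the joint spectral radius. Hence there is a norm with $\|A_1\|,\|A_2\|\le1$ [12].

Let $u=2x-1$ and $s=\frac{3\sqrt3}{2}u(1-u^2)$. On $[0,1]$ we have $|s|\le1$. Moreover, $s$ vanishes at both endpoints and attains $1$ and $-1$ at interior points. With unit vectors $z$ and $b_0$, put

$$C(x)=\frac{s(1+s)}2A_1+\frac{s(s-1)}2A_2,\qquad b(x)=\frac{s(1-s^2)}4\,b_0 .$$

Then $\|C(x)\|\le|s|$ and $\|b(x)\|\le(1-|s|)/2$. Also $\int_0^1b=0$, because $s$ is odd in $u$. So Lemma 12 applies.

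If some letter of $w$ has $|s|<1$, then $\|C_w\|<1$. Otherwise $C_w$ is a product of $A_1$ and $A_2$. In both cases $\gamma(w)=\rho(C_w)<1$.

Let $J$ consist of the two times at which $s=\pm1$. Since the joint spectral radius is $1$, for every $k$ there is a $w_k\in J^k$ with $\|C_{w_k}\|\ge1$. Any limit of the $\hat M_{w_k}$ is similar to a block triangular matrix with two nonzero diagonal blocks. Its rank is at least $2$, so $f$ is not a MAP by Theorem 9(3). ∎

**Proof of Proposition 14.** Identify $\mathbb R^2$ with $\mathbb C$, use the Euclidean norm, and put $y=1-x$. Let $z$ and $b_0$ be unit vectors. Let $C(x)$ be multiplication by

$$c=(1-y^2)+iy(1-y),\qquad\text{and let}\qquad b(x)=\frac{y^2(4y-3)}{12}\,b_0 .$$

Then $|c|^2=1-y^2-2y^3(1-y)$, so $|c|\le1-y^2/2$. Also $\|b(x)\|\le y^2/4$, $\int_0^1b=0$ and $C(0)=0$. So Lemma 12 applies.

We have $H(0)=I$, so $N_0=I$. Since $y\ge m(t)/2$, we get $\gamma(w)\le\exp(-\frac18\sum_im(t_i)^2)$.

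For $w_k=(1/k,\dots,1/k)$ with $k$ letters, $C_{w_k}$ is multiplication by $(1+i/k+O(k^{-2}))^k$, which tends to $e^{i}$. A limit $X\in\mathcal S$ of the $\hat M_{w_k}$ therefore has the eigenvalues $\rho(X)$ and $\rho(X)e^{\pm i}$. Since $e^i$ is not a root of unity, $f$ is not a MAP by Theorem 9(2). ∎

**Proof of Proposition 15.** For $k\ge2$ let

$$f(t_1,\dots,t_k)=\frac{12}5\,x_1x_2\,(x_1^2-x_1x_2+x_2^2)\prod_{i\ge3}\frac12e^{-t_i/2},$$

and let $f(t_1)=\frac{12}5x_1(x_1^2-\frac12x_1+\frac13)$. All these densities are positive on the closed orthants.

They arise from Lemma 3 with a kernel whose diagonal blocks have sizes $1,3,1$. Its only nonzero blocks are

$$H_{12}=\tfrac{12}5(x^3,-x^2,x),\qquad H_{23}=(x,x^2,x^3)^\top,\qquad H_{33}=\tfrac12e^{-t/2}.$$

We take $a=(1,0,0,0,0)$ and $e=(1,1,\frac12,\frac13,1)^\top$. Each $H(w)$ is triangular with exactly one nonzero diagonal entry. As $f(w^j)>0$ for all $j$, $M_w$ is not nilpotent and has exactly one nonzero eigenvalue. By Lemma 3(1), $-1/2$ is a simple dominant eigenvalue of $G_0$.

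Suppose that $f$ is a MAP. Conditioning on the state after the first arrival gives $f(t_1,t_2)=\sum_ig_i(t_1)h_i(t_2)$, where $g_i$ and $h_i$ are positive multiples of PH densities. For all $t>0$ and $s\ge0$,

$$\sum_ie^{4t}g_i(t+s)h_i(t)=\frac{12}5\big(e^{-3s}-e^{-2s}+e^{-s}\big).$$

By Theorem 2, each $g_i$ and each $h_i$ is asymptotic to a function $c\,t^de^{-\eta t}$ with $c>0$. Every summand on the left is nonnegative and bounded in $t$. So as $t\to\infty$ it converges to $c_ie^{-\eta_is}$ with $c_i\ge0$. The right side would then be a nonnegative combination of exponentials. This contradicts their linear independence. ∎

## D Proofs of Section 6

Let $\xi=(\alpha,G_0,G_1)\in\mathcal R_n$ be minimal. Let $\mathcal K(\xi)$ be the closed convex cone generated by the vectors $\alpha M_we^{tG_0}$. It is invariant under $G_1$ and all $e^{tG_0}$, and it has nonempty interior by minimality.

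For $z\in\mathcal K(\xi)$, all values $zM_v\mathbf 1$ are nonnegative. Over the words $v$ of any fixed length they integrate to $z\mathbf 1$. So $z\mathbf 1=0$ forces $z=0$, and $\{z\in\mathcal K(\xi):z\mathbf 1=1\}$ is compact.

For a row $p$ with $p\mathbf 1=1$, put $\zeta_p=(p,\ \mathbf 1p-2I,\ \mathbf 1p)$.

**Lemma 21.** *Let $p\in\operatorname{int}\mathcal K(\xi)$ with $p\mathbf 1=1$. Then $\zeta_p$ has an open neighborhood $\mathcal Y$ such that $(1-s)\xi+s\zeta\in\mathcal R_n$ for all $\zeta\in\mathcal Y$ and $s\in(0,1)$. Whenever this triple is minimal, it defines a uniformly positive, dominated MAP.*

*Proof.* Write $\mathcal K=\mathcal K(\xi)$. Call a matrix *strictly positive* if it maps $\mathcal K\setminus\{0\}$ into $\operatorname{int}\mathcal K$. This is an open condition, and $\mathbf 1p$ satisfies it. Choose $\mathcal Y$ so that every $\zeta=(\alpha',G_0',G_1')\in\mathcal Y$ has $\alpha'\in\operatorname{int}\mathcal K$, and $G_0'+2I$ and $G_1'$ strictly positive.

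Let $(\tilde\alpha,\tilde G_0,\tilde G_1)=(1-s)\xi+s\zeta$. Then $\tilde\alpha\in\operatorname{int}\mathcal K$, and $\tilde G_1$ is strictly positive. Write

$$\tilde G_0=A+s(G_0'+2I),\qquad A=(1-s)G_0-2sI .$$

The invertible matrices $e^{tA}$ preserve $\mathcal K$ and its interior. In the Dyson expansion of $e^{t\tilde G_0}$ around $A$, every term preserves $\mathcal K$, and the first-order term is strictly positive. So $e^{t\tilde G_0}$ is strictly positive for $t>0$.

For some $c>0$ we have $z\tilde G_0\mathbf 1=-z\tilde G_1\mathbf 1\le-c\,z\mathbf 1$ on $\mathcal K$. Hence all eigenvalues of $\tilde G_0$ have negative real part, and the triple defines a RAP $\tilde f>0$. By the Perron–Frobenius theorem for cones [14], a strictly positive matrix has a simple eigenvalue that exceeds all others in modulus. Applied to $e^{\tilde G_0}$, this shows that $\tilde G_0$ has a dominant eigenvalue.

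Now let the triple be minimal. All its states $x_u$ lie in a compact subset of $\operatorname{int}\mathcal K$, consisting of $\tilde\alpha$ and the normalized vectors of $\mathcal K\tilde G_1$. So for some $\kappa>0$, both $x_u-\kappa\tilde\alpha$ and $\kappa^{-1}\tilde\alpha-x_u$ lie in $\mathcal K$ for all $u$. This gives uniform positivity.

Every $e^{t\tilde G_0}\tilde G_1$ maps $\mathcal K$ into $\mathcal K\tilde G_1$, which has finite diameter in Hilbert's projective metric. By Birkhoff's theorem [14], these maps contract that metric by a common factor below $1$. So every limit of normalized products whose lengths tend to infinity has rank one. Hence $\sup_{w\in(0,\infty)^k}\gamma(w)\to0$, and Corollary 11 applies. ∎

**Proof of Theorem 16.** Minimality is a rank condition on finitely many products of $G_0$ and $G_1$. It holds for the Erlang renewal process of order $n$. So the minimal triples form an open set whose complement has measure zero.

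*Item 1.* Let $\xi\in\operatorname{int}\mathcal R_n$ be minimal, and take $p\in\operatorname{int}\mathcal K(\xi)$ with $p\mathbf 1=1$. Then $p$ is a strictly positive combination of finitely many vectors $\alpha M_we^{tG_0}$ that span the space. This property persists under small changes of the triple. So for small $s>0$, the triple $\xi'=(\xi-s\zeta_p)/(1-s)$ is minimal, lies in $\mathcal R_n$, and satisfies $p\in\operatorname{int}\mathcal K(\xi')$. Since $\xi=(1-s)\xi'+s\zeta_p$, Lemma 21 applied to $\xi'$ proves the claim.

*Item 2.* Let $\xi\in\mathcal R_n$ be minimal. By Lemma 21, the open set $\{(1-s)\xi+s\zeta:\zeta\in\mathcal Y,\ 0<s<1\}$ is contained in $\operatorname{int}\mathcal R_n$. It is a truncated cone with apex $\xi$, so it has positive lower density at $\xi$. Hence no minimal triple of $\mathcal R_n\setminus\operatorname{int}\mathcal R_n$ is a density point of that set. The set is Borel, and it is null by the Lebesgue density theorem. ∎

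**Proof of Proposition 17.** Take rational stochastic matrices $A_1,A_2$, a rational probability vector $z$, a $0/1$ column $b_0$, and a rational $\lambda\in(0,1)$. It is undecidable whether some acceptance probability $zA_{i_1}\cdots A_{i_k}b_0$ exceeds $\lambda$ [6].

With $u=2x-1$, put

$$C(x)=u^2\Big(\frac{1+u}2A_1+\frac{1-u}2A_2\Big),\qquad b(x)=-\frac{(1-u^2)(1-5u^2)}{\lambda}\,b_0 .$$

Then $\int_0^1b=0$. By Lemma 3, we can compute a rational triple for (1) in which $G_0$ has integer eigenvalues. We have

$$\frac{f(w)}{x_1\cdots x_k}=1-\sum_{j=1}^k\frac{P_j}{\lambda}\,(1-u_j^2)(1-5u_j^2)\prod_{i<j}u_i^2,$$

where each $P_j$ is a convex combination of acceptance probabilities.

If no acceptance probability exceeds $\lambda$, then the sum is at most $\sum_j(1-u_j^2)\prod_{i<j}u_i^2\le1$. So $f\ge0$.

Conversely, suppose that $P=zA_{i_1}\cdots A_{i_k}b_0>\lambda$. For $j\le k$, let $u_j\to1$ if $i_j=1$ and $u_j\to-1$ if $i_j=2$. Append a letter with $u_{k+1}=0$. The right side then tends to $1-P/\lambda<0$, so $f$ takes a negative value. ∎
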